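\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\h{\mathcal H}
\def\eps{\varepsilon}
\def\but{\setminus}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Holim}{\mathsf{holim}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Derived limits over a hyperspace]
{Derived limits over a hyperspace\\ via the upper Vietoris topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov constructed a spectral sequence $\Lim^pH^q(K)\Rightarrow H^{p+q}(X)$ that
recovers the \v Cech cohomology of a metrizable space $X$ from that of its compact
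subsets $K$. Here $\Lim^p$ is a derived limit that uses both the order and the topology
of the hyperspace $K(X)$.

We give a short proof of this theorem and of its counterpart for Steenrod--Sitnikov
homology. One explicit deformation of step functions shows that these derived limits are
sheaf cohomology groups of $K(X)$ in the upper Vietoris topology. The Leray spectral
sequence of the map $x\mapsto\{x\}$ then has the required form.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a metrizable space and let $K(X)$ be the space of its nonempty compact subsets,
with the Hausdorff metric and the order of reverse inclusion. The \v Cech cohomology
groups $H^q(K)$ form an inverse system indexed by $K(X)$, and one would like to recover
$H^*(X)$ from it. The usual derived limits are badly suited to this task. Already for
simple separable $X$, the vanishing of $\lim^1H^q(K)$ is independent of ZFC (see
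\cite{MP}, \cite{DSV} and \cite[\S1.1]{M-I}).

\subsection{Melikhov's spectral sequences}

In \cite{M-II}, Melikhov replaced inverse systems by \emph{posheaves} and $\lim^p$ by
functors $\Lim^p$ that depend on a topology on the indexing set. We recall the
definitions in \S\ref{background}. His main result consists of the following two theorems
\cite[Theorems 5.9 and 5.10]{M-II}.

\begin{maintheorem}\label{thA}
For every metrizable space $X$ there are posheaves $\F^q$ over $K(X)$, $q\ge0$, with
stalks $\F^q_K\simeq H^q(K)$ and with restrictions as the bonding maps, and a spectral
sequence
\[E_2^{pq}=\Lim^p\F^q\ \Rightarrow\ H^{p+q}(X).\]
\end{maintheorem}

For $X\subset S^n$, let $U(X)$ consist of the open sets $U$ with
$X\subset U\subsetneq S^n$. It is ordered by inclusion and metrized by the Hausdorff
distance between complements. One has to assume $X\ne S^n$, as is implicit in
\cite{M-II}, since otherwise $U(X)$ is empty. We write $H_*$ for Steenrod--Sitnikov
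homology.

\begin{maintheorem}\label{thB}
For every $X\subsetneq S^n$ there are posheaves $\F_q$ over $U(X)$, $q\ge0$, with stalks
$(\F_q)_U\simeq H_q(U)$ and with bonding maps induced by inclusions, and a spectral
sequence
\[E^2_{-p,q}=\Lim^p\F_q\ \Rightarrow\ H_{q-p}(X).\]
\end{maintheorem}

The only earlier proof that we know of is the original one. It introduces the pospace
$E(X)=\{(x,K)\mid x\in K\}$ and uses the Leray spectral sequence of the map of order
complexes $|E(X)|\to|K(X)|$. This requires showing that $E(X)\to K(X)$ is closed, that
it stays closed on passing to order complexes, that $|E(X)|$ is homotopy equivalent to
$X$, and that the operation $\Holim$ takes posheaves to sheaves and commutes with forming
the Leray sheaves of this map.

\subsection{The upper Vietoris topology}

Our proof does not use $E(X)$ or any replacement for it. Let $[K(X)]$ be the set $K(X)$
with the \emph{upper Vietoris topology}, whose base consists of the sets $K(V)$ with $V$
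open in $X$. There are continuous maps
\[X\xrightarrow{\ \iota\ }[K(X)]\xleftarrow{\ m\ }|K(X)|,\]
where $\iota(x)=\{x\}$ and $m$ sends each open simplex to the smallest set in its chain.
A sheaf $\G$ on $[K(X)]$ determines a posheaf $\tilde\G$ with the same stalks, and
unwinding the definitions gives $\Lim^p\tilde\G=H^p(|K(X)|;\,m^*\G)$
(Lemma~\ref{formal}).

\begin{maintheorem}\label{thC}
For every metrizable $X$ and every sheaf $\G$ of abelian groups on $[K(X)]$, the map $m$
induces isomorphisms $H^p([K(X)];\,\G)\simeq H^p(|K(X)|;\,m^*\G)$.
\end{maintheorem}

Theorem~\ref{thC} comes from a single homotopy (Lemma~\ref{deformation}). Given this
theorem, the Leray spectral sequence of $\iota$ proves Theorem~\ref{thA}.
Theorem~\ref{thB} follows, as in \cite{M-II}, with the help of Sitnikov duality. We use
the relative form of the duality, which yields unreduced homology in all degrees.

The paper \cite{M-II} also shows that three natural topologies on the order complex
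agree. These results are not needed for Theorems \ref{thA}--\ref{thC}, but they too have
short proofs, which we give in \S\ref{topologies}.

\subsection{Related work}

For a discrete poset, $m$ is McCord's map \cite{Mc}, and the description of $\lim^p$ as
sheaf cohomology in the Alexandrov topology is classical (see \cite{Je}). Alvarez and
Geoghegan \cite{AG} proved that the analogous map is a weak homotopy equivalence for a
class of polyhedral posets of finite height, also by deforming preimages of basic open
sets. Moerdijk's comparison of classifying spaces with classifying topoi \cite{Mo} is in
the same spirit. A weak homotopy equivalence would not suffice here, since $|K(X)|$ is
contractible and our sheaves are not locally constant. The upper Vietoris topology is
treated in \cite{Mi}. Deforming a step function by changing it on a growing interval is
an idea of Hartman and Mycielski \cite{HM}.

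\section{Background: Sheaves and posheaves}\label{background}

\subsection{Sheaf cohomology}

All sheaves are sheaves of abelian groups, and unspecified coefficients are $\Z$. For
metrizable spaces, sheaf cohomology agrees with \v Cech cohomology \cite[II.5.10]{Go}. We
use three more textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Spectral sequences} \cite[II.4.6, II.4.17]{Go}. If
$\D^0\to\D^1\to\cdots$ is a complex of acyclic sheaves on any space $Y$, with cohomology
sheaves $\h^q$, there is a spectral sequence
$H^p(Y;\h^q)\Rightarrow H^{p+q}\big(\D^*(Y)\big)$. In particular, a continuous map
$f\colon T\to Y$ and a sheaf $\A$ on $T$ have the Leray spectral sequence
$H^p(Y;R^qf_*\A)\Rightarrow H^{p+q}(T;\A)$, where $R^qf_*\A$ is the sheaf associated with
$O\mapsto H^q(f^{-1}O;\A)$.

\item[(F2)] \emph{Homotopy invariance} \cite[II.11]{Br}. For a sheaf $\A$ on a metrizable
space $T$, the projection $\pi\colon T\times[0,1]\to T$ induces an isomorphism
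$H^*(T;\A)\simeq H^*(T\times[0,1];\pi^*\A)$. Its inverse is induced by either end
inclusion. Hence, if $\G$ is a sheaf on $Y$, $f\colon B\to Y$ is continuous and
$h_s\colon T\to B$ is a homotopy with $fh_s$ independent of $s$, then $h_0^*=h_1^*$ on
$H^*(B;f^*\G)$.

\item[(F3)] \emph{Tautness} \cite[II.10]{Br}. For any subset $A$ of a metrizable space,
$\colim_VH^*(V)\simeq H^*(A)$, where $V$ runs over the open neighborhoods of $A$.
\end{enumerate}

\subsection{Derived limits over a pospace}\label{definitions}

The definitions in this subsection are those of \cite{M-II}. A \emph{pospace} is a space
with a closed partial order. Let $P$ be a pospace with a metric $d\le1$.

The \emph{order complex} $|P|$ consists of the non-increasing, right continuous step
functions $c\colon[0,1)\to P$ with finitely many steps. The values of $c$ form a chain,
and the lengths of the steps are the barycentric coordinates.\footnote{In \cite{M-II} the
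functions are non-decreasing. Reversing the interval gives an isometry between the two
models.} The metric on $|P|$ is
\[L_1(c,c')=\int_0^1d\big(c(t),c'(t)\big)\,dt.\]
Thus $c_k\to c$ if and only if, for each value $p$ of $c$ and each neighborhood $W$ of
$p$, the measure of $\{t\mid c(t)=p,\ c_k(t)\notin W\}$ tends to $0$. So the topology of
$|P|$ does not depend on $d$.

For any space $T$ with a partial order, $[T]$ denotes the same set with the topology
consisting of the open upper sets of $T$. (A set is \emph{upper} if with each element it
contains all greater ones.) A continuous monotone map $T\to T'$ is also continuous as a
map $[T]\to[T']$.

Let $\F$ be a sheaf on $P$, with \'etale space $Q$, together with \emph{bonding}
homomorphisms $\F_p\to\F_{p'}$ for $p\le p'$ that make $p\mapsto\F_p$ a functor. Order
$Q$ by setting $g\le g'$ if a bonding map sends $g$ to $g'$. Then $\F$ is a
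\emph{posheaf} if the relation $\le_Q$ is open in the part of $Q\times Q$ that lies over
$\le_P$.

Let $P'$ be the set of nonempty finite chains $p_1<\dots<p_n$, ordered by inclusion and
topologized as a subspace of $\bigsqcup_nP^n$. Let $\rho\colon P'\to P$ send a chain to
its greatest element, and let $\kappa\colon|P|\to[P']$ send a step function to its chain
of values. The pullback $\rho^*Q\subset P'\times Q$ carries the product topology and the
product order. One defines $\Holim\F$ as the pullback of $[\rho^*Q]\to[P']$ along
$\kappa$, and sets
\[\Lim^p\F=H^p(|P|;\,\Holim\F).\]

\subsection{Posheaves from sheaves}

Let $\G$ be a sheaf on $[P]$, and let $\tilde\G$ be its pullback along
$\id\colon P\to[P]$. If $p\le p'$, then every neighborhood of $p$ in $[P]$ contains $p'$.
So we obtain functorial bonding maps by sending $\sigma(p)$ to $\sigma(p')$ for each
section $\sigma$ of $\G$ defined near $p$. Put
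\[m=\rho\kappa\colon|P|\to[P],\qquad m(c)=c(0).\]

\begin{lemma}\label{formal}
(a) The maps $\kappa$ and $m$ are continuous.

(b) $\tilde\G$ is a posheaf, and $\Holim\tilde\G=m^*\G$.
\end{lemma}

The continuity of $\kappa$ is also shown in \cite[Lemma 5.5]{M-II}.

\begin{proof}[Proof. (a)]
Let $c$ take the values $p_1<\dots<p_n$ on intervals $I_1,\dots,I_n$ of length at least
$\lambda>0$. If $L_1(c,c')<\lambda\eps$, then somewhere on $I_i$ the function $c'$ takes
a value $p_i'$ with $d(p_i,p_i')<\eps$. For small $\eps$ these values are distinct, so
they form a subchain $p'_1<\dots<p'_n$ of $\kappa(c')$. A given open upper set containing
$\kappa(c)$ contains this subchain when $\eps$ is small, and hence contains $\kappa(c')$.
Thus $\kappa$ is continuous. So is $m$, since $\rho$ is continuous and monotone.
\end{proof}

\begin{proof}[(b)]
Let $Q$ be the \'etale space of $\tilde\G$. It is covered by the open sets $\sigma(O)$,
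where $\sigma$ is a section of $\G$ over an open set $O$ of $[P]$. By the definition of
the bonding maps, $\sigma(O)$ is an upper set and $\sigma\colon O\to\sigma(O)$ is an
isomorphism of posets. Hence each pair $g\le g'$ lies in some $\sigma(O)\times\sigma(O)$,
and all points of this open set that lie over $\le_P$ belong to $\le_Q$. So $\tilde\G$ is
a posheaf.

It also follows that $C\mapsto\big(C,\sigma\rho(C)\big)$ is a homeomorphism and an order
isomorphism of $\rho^{-1}(O)$ onto an open upper set of $\rho^*Q$. It is therefore an
open embedding of $[\rho^{-1}(O)]$ in $[\rho^*Q]$. These embeddings cover $[\rho^*Q]$,
and they are also the local sections that define the topology of the pullback of $\G$
along $\rho\colon[P']\to[P]$. So $[\rho^*Q]$ is the \'etale space of $\rho^*\G$, and
$\Holim\tilde\G=\kappa^*\rho^*\G=m^*\G$.
\end{proof}

\section{The order complex of the hyperspace}\label{hyperspace}

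Fix a metric $d\le1$ on $X$, and write $d$ also for the Hausdorff metric on $K(X)$.
Recall that $A\le B$ means $A\supset B$. Thus a point $c\in|K(X)|$ is a step function of
compact sets that grow with $t$, and $m(c)=c(0)$ is the smallest of them. We write
$\bar K\in|K(X)|$ for the constant function with value $K$. The definition of the
Hausdorff metric gives
\begin{equation}\label{union}
d(A\cup K,\,B\cup K)\le d(A,B).
\end{equation}

For $V$ open in $X$, the set $K(V)$ is an open upper set of $K(X)$. When $V$ is the open
$\eps$-neighborhood of $K\in K(X)$, this set is
\[O_\eps(K)=\{A\in K(X)\mid d(A\cup K,\,K)<\eps\}.\]
Since $A\cup K\le A$, an upper set that contains the $\eps$-ball about $K$ contains
$O_\eps(K)$. So the sets $O_\eps(K)$ form a base of neighborhoods of $K$ in $[K(X)]$. In
particular, the topology of $[K(X)]$ defined in \S\ref{definitions} is the upper Vietoris
topology.

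\subsection{A deformation}

\begin{lemma}\label{deformation}
Let $K\in K(X)$, $0<\eps\le1$ and $T=m^{-1}O_\eps(K)$. There is a homotopy
$h_s\colon T\to T$ such that $h_0=\id$, $mh_s=m$ for all $s$, and $h_1(T)$ lies in the
open $2\eps$-ball about $\bar K$.
\end{lemma}

We slow $c$ down so that it never leaves $O_\eps(K)$, and we add $K$ to all its values
except those on a short initial interval.

\begin{proof}
For $c\in T$ put
\[w(c)=\int_0^1\max\big\{0,\ \eps-d\big(c(t)\cup K,\,K\big)\big\}\,dt.\]
By \eqref{union}, $w$ is $1$-Lipschitz. The integrand is at most $1$ and is positive on
the first step of $c$, so $0<w(c)\le1$. If $c(t)\notin O_\eps(K)$, the integrand vanishes
on $[t,1)$, and so $w(c)\le t$. In other words,
\begin{equation}\label{slow}
c(t)\in O_\eps(K)\quad\text{for all }t<w(c).
\end{equation}

For $a,b\in(0,1]$ define $c_{a,b}\in|K(X)|$ by
\[c_{a,b}(t)=\begin{cases}c(at)&\text{if }t<b,\\ c(at)\cup K&\text{if }t\ge b.\end{cases}\]
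Then $c_{1,1}=c$ and $m(c_{a,b})=m(c)$. If $c$ jumps at $\tau_1,\dots,\tau_r$, then
$c_{a,b}$ and $c_{a',b'}$ can differ only between $b$ and $b'$ or between $\tau_j/a$ and
$\tau_j/a'$ for some $j$. Together with \eqref{union}, this gives
\[L_1(c_{a,b},\,c'_{a',b'})\le|b-b'|+r\Big|\frac1a-\frac1{a'}\Big|+\frac{L_1(c,c')}{a'}.\]
Hence $c_{a,b}$ is jointly continuous in $c$, $a$ and $b$.

Let $h_s(c)=c_{a,b}$, where $(a,b)$ moves linearly from $(1,1)$ to $(w(c),\eps)$ as $s$
goes from $0$ to $1$. For $t\ge\eps$, the set $h_1(c)(t)=c\big(w(c)t\big)\cup K$ is at
distance less than $\eps$ from $K$, by \eqref{slow}. For $t<\eps$ the distance is at most
$1$. So $L_1\big(h_1(c),\bar K\big)<2\eps$.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{thC}]
By the Leray spectral sequence of $m$, it suffices to show that $\G\to m_*m^*\G$ is an
isomorphism and that $R^pm_*m^*\G=0$ for $p>0$. We check this on the stalks at a point
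$K$. Let $O$ run over the open neighborhoods of $K$ in $[K(X)]$, and $N$ over those of
$\bar K$ in $|K(X)|$. Since $m(\bar K)=K$, restriction gives a homomorphism
\[r\colon(R^pm_*m^*\G)_K=\colim_OH^p(m^{-1}O;\,m^*\G)\longrightarrow
\colim_NH^p(N;\,m^*\G).\]

We claim that $r$ is injective. Suppose that $\alpha\in H^p(m^{-1}O;\,m^*\G)$ vanishes on
some $N\subset m^{-1}O$. Choose $\eps$ so small that $O$ contains $O_\eps(K)$ and $N$
contains the $2\eps$-ball about $\bar K$. Let $T$ and $h_s$ be as in
Lemma~\ref{deformation}. Since $h_1(T)\subset N$, (F2) gives
\[\alpha|_T=h_0^*\alpha=h_1^*\alpha=0.\]
As $T=m^{-1}O_\eps(K)$, this proves the claim.

The target of $r$ is the stalk at $\bar K$ of the $p$th cohomology sheaf of a flabby
resolution of $m^*\G$. For $p>0$ it is zero, and hence so is the source of $r$. For $p=0$
it is $(m^*\G)_{\bar K}=\G_K$, and the composition
$\G_K\to(m_*m^*\G)_K\xrightarrow{r}\G_K$ is the identity. Since $r$ is injective, both
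arrows are isomorphisms.
\end{proof}

\section{Spectral sequences}\label{sequences}

Lemma~\ref{formal} and Theorem~\ref{thC} show that every sheaf $\G$ on $[K(X)]$ satisfies
\begin{equation}\label{main}
\Lim^p\tilde\G\simeq H^p([K(X)];\,\G).
\end{equation}

\subsection{Cohomology}

\begin{proof}[Proof of Theorem \ref{thA}]
The map $\iota\colon X\to[K(X)]$ is continuous, since $\iota^{-1}K(V)=V$. Let
$\G^q=R^q\iota_*\Z$ and $\F^q=\tilde\G^q$. By (F3),
\[\F^q_K=\colim_{V\supset K}H^q(V)\simeq H^q(K),\]
and the bonding maps are the restrictions. By \eqref{main}, the Leray spectral sequence
of $\iota$ reads
\[\Lim^p\F^q\simeq H^p([K(X)];\,\G^q)\ \Rightarrow\ H^{p+q}(X).\qedhere\]
\end{proof}

\begin{remark}
These posheaves are the ones used in \cite[Theorem 5.4]{M-II}. The stalks and the bonding
maps are the same. In both constructions the sections $K\mapsto\gamma|_K$ over $K(V)$,
where $\gamma\in H^q(V)$, are continuous and cover the \'etale space, so the topologies
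are the same too.
\end{remark}

\subsection{Homology}

Sitnikov duality \cite{Si} provides, for all subsets $A\subset S^n$ and all integers $q$,
isomorphisms
\begin{equation}\label{duality}
H_q(A)\simeq H^{n-q}(S^n,\,S^n\but A),
\end{equation}
natural with respect to inclusions.\footnote{For compact $A$ this is the relative form of
Steenrod duality \cite{St}; see \cite[V.9]{Br}. The general case is its direct limit over
the compact subsets of $A$, by (F3) and the five lemma.} So we need a relative version of
the preceding argument.

Let $C^*(T)$ be the complex of global sections of Godement's canonical flabby resolution
of $\Z$ on $T$. For $A\subset T$, the groups $H^*(T,A)$ are the cohomology groups of the
mapping cone
\[C^j(T,A)=C^j(T)\oplus C^{j-1}(A),\qquad
\delta(\alpha,\beta)=(\delta\alpha,\ \alpha|_A-\delta\beta)\]
(see \cite[II.12]{Br}, where the quasi-isomorphic kernel of the restriction is used).

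\begin{proof}[Proof of Theorem \ref{thB}]
Let $Z=S^n\but X$. Taking complements identifies $U(X)$ with $K(Z)$. Let $\D^*$ be the
complex of sheaves on $[K(Z)]$ associated with $O\mapsto C^*(S^n,\iota^{-1}O)$, where
$\iota\colon Z\to[K(Z)]$. Thus $\D^j$ is the sum of the constant sheaf $C^j(S^n)$ and the
flabby sheaf $O\mapsto C^{j-1}(\iota^{-1}O)$. By (F3), the five lemma and
\eqref{duality}, the cohomology sheaves $\h^j$ of $\D^*$ have stalks
\[\h^j_K=\colim_VH^j(S^n,V)\simeq H^j(S^n,K)\simeq H_{n-j}(S^n\but K),\]
where $V$ runs over the open neighborhoods of $K$ in $Z$. These isomorphisms are natural
in $K$. So the posheaves $\F_q=\tilde\h^{n-q}$ have the required stalks and bonding maps,
and they vanish for $q<0$.

The space $|K(Z)|$ is contractible. Indeed, fix $K\in K(Z)$. First replace $c(t)$ by
$c(t)\cup K$ on $[1-s,1)$, and then replace the result by $K$ on $[0,s)$, each time with
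$s$ going from $0$ to $1$. Both homotopies are $1$-Lipschitz in $c$ and in $s$. Hence, by
(F2) and Theorem~\ref{thC}, $[K(Z)]$ has the cohomology of a point with any constant
coefficients. It follows that each $\D^j$ is acyclic and that the complex of global
sections of $\D^*$ is $C^*(S^n,Z)$. Now (F1), \eqref{main} and \eqref{duality} give
\[\Lim^p\F_q\simeq H^p([K(Z)];\,\h^{n-q})\ \Rightarrow\
H^{p+n-q}(S^n,Z)\simeq H_{q-p}(X).\qedhere\]
\end{proof}

\section{Other topologies on the order complex}\label{topologies}

This section reproves \cite[Theorems 3.8, 4.9 and 4.10]{M-II}. Nothing above depends on
it. All metrics are again bounded by $1$.

\subsection{Probability measures}

For $c\in|P|$ let $\mu_c$ be the image of Lebesgue measure under $c$. The Kantorovich
distance $W(c,c')$ is the infimum of $\sum|\nu_k|\,d(x_k,y_k)$ over all finite
expressions $\mu_c-\mu_{c'}=\sum\nu_k(\delta_{x_k}-\delta_{y_k})$. Clearly $W\le L_1$,
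and $\big|\int f\,d\mu_c-\int f\,d\mu_{c'}\big|\le W(c,c')$ for every $1$-Lipschitz $f$.

\begin{theorem}
For a metrizable pospace $P$, the metrics $W$ and $L_1$ define the same topology on $|P|$.
\end{theorem}

We separate the values of $c$ as in \cite{M-II}, but use test functions in place of a
transport plan.

\begin{proof}
Let $c$ take the values $p_1>\dots>p_n$ on consecutive intervals $I_1,\dots,I_n$. Since
the order is closed, for all small $\eps$ the open $\eps$-balls $B_i$ about the $p_i$
satisfy $y\not\le y'$ whenever $y\in B_i$, $y'\in B_j$ and $i<j$. So for any $c'\in|P|$
the sets $T_i=(c')^{-1}(B_i)$ are disjoint and follow each other in $[0,1)$ from left to
right.

Put $\delta=W(c,c')/\eps$. Integrating $\max\{0,\,1-d(\cdot,p_i)/\eps\}$ shows that the
Lebesgue measures satisfy $|T_i|\ge|I_i|-\delta$. Applying this to the sets on either
side of $T_i$, we get $|T_i\but I_i|\le(n-1)\delta$, and hence
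$|T_i\cap I_i|\ge|I_i|-n\delta$. On $T_i\cap I_i$ the functions $c$ and $c'$ are
$\eps$-close. Therefore $L_1(c,c')\le\eps+n^2W(c,c')/\eps$. So $W(c,c_k)\to0$ implies
$L_1(c,c_k)\to0$.
\end{proof}

\subsection{Distance functions}

Let $C_b(X)$ be the space of bounded continuous functions with the supremum norm. The
linear extension of $A\mapsto d(\cdot,A)$ is the map
\[e\colon|K(X)|\to C_b(X),\qquad e(c)(x)=\int_0^1d\big(x,c(t)\big)\,dt.\]

\begin{theorem}
The map $e$ is a topological embedding.
\end{theorem}

In particular, the topology induced by $e$ does not depend on $d$, because the topology
of $K(X)$ does not \cite[Theorem 3.3]{Mi}.

\begin{proof}
The map $e$ is $1$-Lipschitz, since $|d(x,A)-d(x,B)|\le d(A,B)$. It remains to show that
$e(c_k)\to e(c)$ implies $c_k\to c$; for constant sequences this also gives injectivity.
By bounded convergence, it suffices to prove that $c_k(t)\to c(t)$ in the interior of
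each step of $c$. We go through the steps from left to right.

Let $c=A$ on the step $[a,b)$. By the inductive hypothesis,
$\int_0^ad(c_k(s),c(s))\,ds\to0$. Hence
\[\delta_k=\sup_{x\in X}\Big|\int_a^1d\big(x,c_k(s)\big)\,ds-
\int_a^1d\big(x,c(s)\big)\,ds\Big|\longrightarrow0.\]
For $x\in A$ the second integral vanishes, and the first integrand is non-increasing. So
$\eta_k(s)=\max_{x\in A}d(x,c_k(s))$ is at most $\delta_k/(s-a)$ for $s>a$, and tends to
$0$.

Now let $a<t<b$ and $y\in c_k(t)$. Then $d(y,c_k(s))$ vanishes for $s\ge t$, and it never
exceeds $d(y,A)+\eta_k(s)$. Therefore
\[(b-a)\,d(y,A)\le\int_a^1d\big(y,c(s)\big)\,ds\le
\delta_k+(t-a)\,d(y,A)+\int_a^t\eta_k(s)\,ds.\]
Since $t<b$, it follows that $\max_{y\in c_k(t)}d(y,A)\to0$. Together with
$\eta_k(t)\to0$, this says that $c_k(t)\to A$.
\end{proof}

\section{Discussion}

One of the problems in \cite[\S6]{M-II} asks for an interpretation of $\Lim^p$ as derived
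functors, with a long exact sequence and an explicit resolution. Formula \eqref{main}
answers this for the posheaves that come from sheaves on $[K(X)]$. The functors
$\G\mapsto\Lim^p\tilde\G$ are the right derived functors of global sections, and
Godement's resolution computes them.

Lemma~\ref{formal} holds for every metrizable pospace, whereas Lemma~\ref{deformation}
uses the operation of union. We leave open the question of which other metrizable
pospaces satisfy the conclusion of Theorem~\ref{thC}.

\begin{thebibliography}{99}

\bibitem{AG} U. Alvarez and R. Geoghegan, \emph{The Up topology for mirrored topological
posets}, arXiv:2009.05156.

\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Grad. Texts in Math. 170,
Springer, 1997.

\bibitem{DSV} A. Dow, P. Simon and J. E. Vaughan, \emph{Strong homology and the proper
forcing axiom}, Proc. Amer. Math. Soc. 106 (1989), 821--828.

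\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux},
Hermann, 1958.

\bibitem{HM} S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups
into connected topological groups}, Colloq. Math. 5 (1958), 167--169.

\bibitem{Je} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs
applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem{MP} S. Marde\v si\'c and A. V. Prasolov, \emph{Strong homology is not additive},
Trans. Amer. Math. Soc. 307 (1988), 725--744.

\bibitem{Mc} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite
topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{M-I} S. A. Melikhov, \emph{Lim colim versus colim lim. I}, arXiv:1809.00023.

\bibitem{M-II} S. A. Melikhov, \emph{Lim colim versus colim lim. II: Derived limits over
a pospace}, arXiv:1809.00022.

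\bibitem{Mi} E. Michael, \emph{Topologies on spaces of subsets}, Trans. Amer. Math. Soc.
71 (1951), 152--182.

\bibitem{Mo} I. Moerdijk, \emph{Classifying Spaces and Classifying Topoi}, Lecture Notes
in Math. 1616, Springer, 1995.

\bibitem{Si} K. A. Sitnikov, \emph{Combinatorial topology of nonclosed sets. I}, Mat. Sb.
34(76) (1954), 3--54 (Russian).

\bibitem{St} N. E. Steenrod, \emph{Regular cycles of compact metric spaces}, Ann. of
Math. 41 (1940), 833--851.

\end{thebibliography}

\end{document}
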